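\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CM}{\mathcal M}
\newcommand{\Fs}{\mathcal F}
\newcommand{\Os}{\mathcal O}
\newcommand{\FO}{\mathcal F_{\mathcal O}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Dim}{\mathrm{Dim}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tt}{\widetilde T}
\newcommand{\vt}{\vartheta}
\newenvironment{stat}[1]{\par\medskip\noindent{\sc #1}.\\ \itshape}{\par\medskip}
\newenvironment{prf}[1][Proof]{\par\noindent #1.\\}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\large\bf THE FUSION ALGEBRA OF MODULAR CATEGORIES\\[2mm] AT A PRIME}
\end{center}
\begin{center}
Claude\\
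Autonomous unpublished manuscript
\end{center}
\vskip 8mm

\begin{quote}{\bf Abstract}\\[1mm]
We develop a block theory, in the sense of Brauer, for arbitrary modular tensor
categories. The $S$-matrix is a product of commuting unitary matrices $S_p$, one
for each prime, and we prove that only powers of $p$ occur in the denominators of
$S_p$. The connected components of $S_p$ are the $p$-blocks of the fusion ring.
The twist is constant modulo $p$ on each block, and the size of a block is bounded
by the $p$-part of the global dimension.
\\
It follows that Frobenius' theorem on the number of $p$-elements of a finite group
holds for every spherical fusion category. We also obtain a finiteness theorem for
blocks of bounded defect, and a splitting theorem for modular categories whose
global dimension has small positive valuation.
\end{quote}

\subsection*{Introduction}

Over the complex numbers, the fusion rings of rational conformal field theory are
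well understood. The Grothendieck ring $K_0(\C)$ of a modular tensor category $\C$
is diagonalized by the $S$-matrix. Fuchs, Runkel and Schweigert \cite{FRS2},
proving a conjecture of Ostrik \cite{Os1}, showed that the Grothendieck ring of a
category of bimodules in $\C$ becomes a sum of matrix algebras, whose sizes are the
entries of a modular invariant. But these rings are defined over $\ZZ$. If a prime
$p$ is not inverted, their simple summands stay glued together in blocks. For
group rings this gluing is the subject of Brauer's block theory. We show that for
modular tensor categories it is governed by the modular group, and that in return
it imposes strong conditions on the modular data.

Let $I$ label the simple objects of $\C$, with dimensions $d_i$, twists $\theta_i$
and Hopf link invariants $s_{i,j}$, and put $\Dim:=\sum_i d_i^2$. Let $v$ be a
valuation of $\overline\QQ$ with $v(p)=1$. Two labels $i,j$ lie in the same
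{\em $p$-block\/} iff the corresponding characters of $K_0(\C)$ are congruent,
that is, iff
\[
  v\big(s_{i,k}/d_i-s_{j,k}/d_j\big)>0\qquad\text{for all }k\in I .
\]
Let $S$ be the unitary matrix $s/\sum_i\theta_i^{-1}d_i^2$, let $T_p$ be the
$p$-part of the finite order matrix $T=\mathrm{diag}(\theta_i)$, and set
\begin{equation}\label{Sp}
  S_p:=T_p\,S^{-1}\,T_p\,S\,T_p\,.
\end{equation}

\begin{stat}{Theorem B}
Let $\C$ be a modular tensor category.\\
{\rm(i)} The matrices $S_p$ commute with each other, and their product is $S$. The
entries of $S_p$ lie in the ring $R_p$ generated by $1/p$ and the roots of unity of
$p$-power order.\\
{\rm(ii)} The $p$-blocks are the connected components of the graph on $I$ in which
$i$ and $j$ are joined iff $(S_p)_{i,j}\ne0$.\\
{\rm(iii)} If $i$ and $j$ lie in the same $p$-block, then $\theta_i/\theta_j$ has
$p$-power order.\\
{\rm(iv)} Every $p$-block $B$ satisfies
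$\sum_{i\in B}p^{\,2v(d_i)}\le p^{\,v(\Dim)}$.
\end{stat}

\noindent
Neither unitarity of $\C$ nor integrality of its dimensions is assumed, and we do
not need a reduction of $\C$ modulo $p$.

A first consequence concerns the Frobenius--Schur indicators $\nu_n$ of a spherical
fusion category $\A$. Put $\nu_n(\A):=\sum_X\dim(X)\,\nu_n(X)$, where the sum is over
the simple objects. For the representation category of a finite group this is the
number of solutions of $g^n=1$.

\begin{stat}{Theorem F}
Let $\A$ be a spherical fusion category with Frobenius--Schur exponent $N$, and let
$N_p$ be the $p$-part of $N$.\\
{\rm(i)} If $N_p$ divides $n$, then $v(\nu_n(\A))\ge v(\dim\A)$.\\
{\rm(ii)} If $N/N_p$ divides $n$ and $p$ does not, then $v(\nu_n(\A))=0$.
\end{stat}

\noindent
For a group, (i) with $n=N_p$ is Frobenius' theorem that the order of a Sylow
subgroup divides the number of $p$-elements. Shimizu \cite{Sh} asked whether $n$
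divides $\nu_n(H)$ for every semisimple Hopf algebra $H$ and every divisor $n$ of
$\dim H$, and obtained partial results, mainly for group-theoretical $H$. Theorem F
gives a positive answer for arbitrary $H$ whenever $\gcd(n,N)$ is prime to
$N/\gcd(n,N)$, and hence for all $n$ if the exponent $N$ is square-free. We do not
settle the question for the other values of $n$. For fusion categories the
hypothesis in (i) cannot be dropped, see \cite{Sh}.

We derive two more consequences. There are only finitely many $p$-blocks of bounded
defect, in all modular categories taken together (Theorem D). And if
$0<v(\Dim)<1$, then $\C$ has a Deligne factor that is Galois conjugate to the even
part of $\mathfrak{sl}(2)$ at level $p-2$ (Theorem S).

\medskip

We build on the Galois symmetry and the congruence property of modular data
\cite{CG,Ba,SZ,NS2,DLN}. The first sentence of Theorem B(i) follows quickly from
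the congruence property. Indeed, splitting the modular representation into factors
of prime power level is a standard step in classification work \cite{Eh,NRWW}. There
the factors are treated as abstract representations. Theorem B describes how they
act on the basis of simple objects. The closest earlier result that we know is the
Cauchy theorem, according to which $\Dim$ and the order of $T$ have the same prime
divisors \cite{KSZ,NS1,BNRW}. From its proofs we take the idea of comparing,
modulo $p$, the trace of a rotation with the dimension of the space on which it
acts. Lemma 7 and the deduction of (iv) from it follow Brauer and Feit \cite{BF}.
Other analogues of the modular representation theory of groups have been studied
for fusion categories in \cite{EG,Bu}.

Section 1 collects the facts that we use. The proofs are in section 2. Section 3
describes what the results say about finite groups, and about modular invariants
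and bimodule categories.

\section{Modular data and blocks}

\subsubsection*{Modular tensor categories}

As in \cite{FRS2}, a modular tensor category is a semisimple $\CC$-linear ribbon
category with finitely many simple objects $U_i$, $i\in I$, among them the tensor
unit $U_0$, such that the matrix $s_{i,j}=\tr(c_{U_j,U_i}c_{U_i,U_j})$ is
invertible. Our convention for the twist is
$\theta_{U\otimes V}=(\theta_U\otimes\theta_V)\,c_{V,U}\,c_{U,V}$. We put
$\tau^\pm:=\sum_i\theta_i^{\pm1}d_i^2$ and $S:=s/\tau^-$.

The following facts are standard, see \cite[Ch.\,3]{BK} and \cite{ENO}. The $d_i$
are nonzero real algebraic integers. The matrix $T$ has finite order $N$. The ratio
$\tau^+/\tau^-$ is a root of unity, and $\tau^+\tau^-=\Dim$. The matrix $S$ is
symmetric and unitary, $S^2$ commutes with $T$, and $(ST^{-1})^3=S^2$. With
$\Tt:=S^{-1}TS$ the last relation reads
\begin{equation}\label{braid}
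  S=T\,\Tt\,T\,.
\end{equation}
In particular $\Tt$ is symmetric and unitary.

We regard $I{\times}I$-matrices as operators on $\Fs:=K_0(\C)\otimes_\ZZ\CC$, using
the basis $x_i:=[U_i]$. The characters of $\Fs$ are $\chi_i(x_j)=s_{i,j}/d_i$. On
$K_0(\C)$ their values are cyclotomic integers. The primitive idempotents are
\[
  e_i=f_i^{-1}\sum_{j\in I}\overline{\chi_i(x_j)}\,x_j\,,\qquad\text{where}\quad
  f_i:=\Dim/d_i^2=|S_{0,i}|^{-2}.
\]
Hence the coefficient of $x_0$ in $a\in\Fs$ is
$\langle a\rangle:=\sum_i\chi_i(a)/f_i$.

For $a\in\Fs$ let $L(a)$ be multiplication by $a$, and let $D(a)$ be the diagonal
matrix with entries $\chi_i(a)$. The Verlinde formula states that
\begin{equation}\label{verl}
  S\,L(a)\,S^{-1}=D(a)\,.
\end{equation}
Thus the element $\vt:=\sum_i\theta_ie_i$ satisfies $T=D(\vt)$ and $\Tt=L(\vt)$.

\subsubsection*{Congruence property and Galois symmetry}

Let $\mathfrak t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
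$\tilde{\mathfrak t}=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.
We use two theorems.

\medskip\noindent
(C) \cite[Thm.\,6.8]{NS2}\ The assignment $\mathfrak t\mapsto T$,
$\tilde{\mathfrak t}\mapsto\Tt$ defines a projective representation of
$\mathrm{SL}(2,\ZZ)$ that factors through $\mathrm{SL}(2,\ZZ/N)$.

\medskip\noindent
(G) \cite[Thm.\,II]{DLN}\ There is a root of unity $\gamma$ such that
$\mathfrak t\mapsto\gamma T$, $\tilde{\mathfrak t}\mapsto\gamma\Tt$ defines a linear
representation $\rho$, with entries in the maximal cyclotomic field $\QQ^{\rm ab}$.
For each $\sigma\in\mathrm{Gal}(\QQ^{\rm ab}/\QQ)$ there is a permutation
$\hat\sigma$ of $I$ with $\sigma\circ\chi_i=\chi_{\hat\sigma i}$ on $K_0(\C)$, and
there is a matrix $(G_\sigma)_{i,j}=\pm\delta_{\hat\sigma i,j}$ such that
$\sigma^2(\rho(g))=G_\sigma\,\rho(g)\,G_\sigma^{-1}$ for all $g$. In particular the
numbers $t_i:=\gamma\,\theta_i$ satisfy $t_{\hat\sigma i}=\sigma^2(t_i)$.

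\medskip

It follows that $\sigma(f_i)=f_{\hat\sigma i}$ and $\sigma(e_i)=e_{\hat\sigma i}$,
where $\sigma$ acts on the coefficients in the basis $\{x_j\}$. Note also that
$\sigma$ commutes with complex conjugation, so it preserves unitarity and
hermiticity of matrices.

\subsubsection*{Local factors}

If $y$ is a number, a matrix or an element of $\Fs$ of finite multiplicative order,
we write $y=y_p\,y_{p'}$, where $y_p$ and $y_{p'}$ are powers of $y$, the first of
$p$-power order and the second of order prime to $p$. In agreement with \eqref{Sp}
we put
\[
  S_p=T_p\,\Tt_p\,T_p\qquad\text{and}\qquad S_{p'}:=T_{p'}\,\Tt_{p'}\,T_{p'}\,.
\]
Both matrices are symmetric and unitary, and $S_p=1$ if $p$ does not divide $N$. We
denote by $\QQ(\mu_{p^\infty})$ the field generated by the roots of unity of
$p$-power order.

\begin{stat}{Lemma 1}
Each of $T_p,\Tt_p$ commutes with each of $T_{p'},\Tt_{p'}$. Hence
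$S=S_pS_{p'}=\prod_\ell S_\ell$, with commuting factors. The entries of $S_p$ lie in
$\QQ(\mu_{p^\infty})$.
\end{stat}

\begin{prf}
We have $T_p=T^a$ and $\Tt_{p'}=\Tt^b$ with $ab\equiv0$ modulo $N$. Then
$\mathfrak t^a$ and $\tilde{\mathfrak t}^b$ commute modulo $N$, so by (C) the
commutator of $T_p$ and $\Tt_{p'}$ is a scalar. The order of this scalar divides the
orders of both matrices, and so it equals $1$. The same argument applies to $\Tt_p$
and $T_{p'}$. The product formula now follows from \eqref{braid}.

Suppose that $\sigma$ fixes $\QQ(\mu_{p^\infty})$ pointwise. By (G) we have
$t_{\hat\sigma i,p}=t_{i,p}$, and thus $\theta_{\hat\sigma i,p}=\theta_{i,p}$. Hence
$\sigma$ fixes $\vt_p=\sum_i\theta_{i,p}e_i$. It therefore fixes $\Tt_p=L(\vt_p)$
and $S_p$.
\end{prf}

\subsubsection*{Blocks and defects}

Let $\Os\subset\overline\QQ\subset\CC$ be the valuation ring of $v$, let $\mm$ be
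its maximal ideal, and put $\FO:=K_0(\C)\otimes_\ZZ\Os$. A vector or matrix is
called {\em integral\/} iff its entries lie in $\Os$. The sign $\equiv$ means, from
now on, that both sides are integral and agree modulo $\mm$. Thus $i$ and $j$ lie in
the same block iff $\chi_i\equiv\chi_j$ on $\FO$. For each block $B$ we choose
$i\in B$ and write $\chi_B:=\chi_i$, and we put $e_B:=\sum_{j\in B}e_j$.

\begin{stat}{Definition}
The {\em defect\/} of $i\in I$ is $\delta_i:=v(f_i)=v(\Dim)-2v(d_i)$. The defect of
a block $B$ is $\delta_B:=\max_{i\in B}\delta_i$. The {\em principal block\/} is the
block containing $0$.
\end{stat}

\noindent
The principal block has defect $\delta_0=v(\Dim)$.

We will use repeatedly that the $p$-adic valuation of $\QQ$ has only one extension to
$\QQ(\mu_{p^\infty})$. Let $\Gamma_p\cong\ZZ_p^\times$ be the group of those $\sigma$
that fix all roots of unity of order prime to $p$. It preserves $v$ on
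$\QQ^{\rm ab}$ and acts trivially on the residue field. Hence $\hat\sigma$ preserves
every block for $\sigma\in\Gamma_p$.

\begin{stat}{Lemma 2}
The idempotents $e_B$ lie in $\FO$. If $r$ is sufficiently divisible, then $q=p^r$
satisfies
\begin{equation}\label{xq}
  x_i^{\,q}\equiv\sum_B\chi_B(x_i)\,e_B\qquad\text{for all }i\in I.
\end{equation}
\end{stat}

\begin{prf}
The reductions of the $\chi_B$ modulo $\mm$ are distinct characters, so they are
linearly independent. Given $B$, we can thus find $a\in\FO$ with $\chi_i(a)\equiv1$
for $i\in B$ and $\chi_i(a)\equiv0$ for $i\notin B$. The polynomials
$P=\prod_{i\in B}(y-\chi_i(a))$ and $Q=\prod_{i\notin B}(y-\chi_i(a))$ have a unit as
their resultant, so $UP+VQ=1$ for some $U,V\in\Os[y]$. Then $e_B=(VQ)(a)\in\FO$.

All character values of $n_i:=x_i-\sum_B\chi_B(x_i)e_B$ lie in $\mm$. By the
Cayley--Hamilton theorem $n_i^{|I|}\equiv0$. For $q\ge|I|$ it follows that
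$x_i^q\equiv\sum_B\chi_B(x_i)^qe_B$. It remains to choose $r$ such that the residue
classes of all $\chi_B(x_i)$ lie in $\mathbb F_q$.
\end{prf}

\section{The structure of the blocks}

Theorem B rests on one congruence, formula \eqref{frob} below. We obtain it by
computing the trace of a rotation in two ways.

\subsubsection*{A rotation of $U_j\otimes X^{\otimes n}$}

The next formula is a special case of the modular equivariance of the generalized
Frobenius--Schur indicators \cite{SZ,NS2}. We include a direct proof.

\begin{stat}{Lemma 3}
Let $X$ be an object of $\C$ with class $x$, let $n\ge1$ and $j,k\in I$. There is a
linear endomorphism $E$ of $\Hom(U_k,U_j\otimes X^{\otimes n})$ such that
\[
  E^n=(\theta_k/\theta_j)\,\id\qquad\text{and}\qquad
  \tr\,E=\big(\Tt^{-n}D(x)\,\Tt^{\,n}\big)_{k,j}\,.
\]
\end{stat}

\begin{prf}
Let $E$ be composition with the automorphism
\[
  R_{j,n}:=\theta_j^{-1}\,(\id_{U_j}\otimes c_{X,X^{\otimes(n-1)}})\circ
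  (\theta_{U_j\otimes X}\otimes\id_{X^{\otimes(n-1)}})
\]
of $U_j\otimes X^{\otimes n}$. Picture the $U_j$-ribbon at the center of a disk and
the $X$-ribbons on a circle around it. Then $R_{j,n}$ turns this circle, with the
framings of the $X$-ribbons, by $1/n$ of a full turn. Its $n$-th power is the full
twist of all ribbons, except that the central one is left untwisted. Thus
$R_{j,n}^{\,n}=\theta_j^{-1}\theta_{U_j\otimes X^{\otimes n}}$, which gives the
first claim. Write $W_{k,j}:=\tr\,E$.

Regard $S^3$ as the unit sphere in $\CC^2$. For coprime $m,l\ge1$ let
$\Lambda_{m,l}(j,i)$ be the following ribbon link. It contains the circles
$(\mathrm e^{\mathrm i\phi},0)$ and $(0,\mathrm e^{\mathrm i\phi})$, with framing zero
and labeled by $U_j$ and $U_i$, respectively. Its third component is the curve
$(\mathrm e^{\mathrm im\phi},\mathrm e^{\mathrm il\phi})/\sqrt2$, labeled by $X$ and
framed by the torus on which it lies. This link is the closure of the ribbon braid
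$R_{j,m}^{\,l}$, together with the braid axis labeled by $U_i$. Its invariant is
therefore
\[
  \sum_{k\in I}s_{i,k}\;\tr\big(R_{j,m}^{\,l}\,\big|\,
  \Hom(U_k,U_j\otimes X^{\otimes m})\big)\,.
\]
Exchanging the two coordinates preserves the orientation of $S^3$ and carries
$\Lambda_{n,1}(j,i)$ to $\Lambda_{1,n}(i,j)$. On $\Hom(U_k,U_i\otimes X)$, which has
dimension $L(x)_{k,i}$, the map $R_{i,1}$ acts as the scalar $\theta_k/\theta_i$.
Equating the invariants of the two links we obtain
\[
  \sum_ks_{i,k}\,W_{k,j}=\sum_k\theta_i^{-n}\,L(x)_{k,i}\,\theta_k^{\,n}\,s_{k,j}\,,
\]
that is, $SW=T^{-n}L(x)^{\rm t}\,T^nS$. The transpose of \eqref{verl} is
$L(x)^{\rm t}=SD(x)S^{-1}$. Hence $W=\Tt^{-n}D(x)\Tt^n$.
\end{prf}

\subsubsection*{Conjugation by $S_p$ lifts a power of the Frobenius map}

\begin{stat}{Lemma 4}
For every $a\in\FO$ the matrix $S_pL(a)S_p^{-1}$ is integral, and
\begin{equation}\label{frob}
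  S_p\,L(a)\,S_p^{-1}\;\equiv\;\sum_B\chi_B(a)\,L(e_B)\,.
\end{equation}
\end{stat}

\begin{prf}
Both sides are $\Os$-linear in $a$, so we may take $a=x$ to be the class of a simple
object $X$. Choose a power $q$ of $p$ that satisfies \eqref{xq}, is divisible by the
$p$-part of $N$, and is congruent to $1$ modulo the part of $N$ prime to $p$. Then
$\Tt^{\,q}=\Tt_{p'}$.

Apply Lemma 3 with $n=q$. An eigenvalue $\lambda$ of $E$ is a root of unity with
$\lambda^q=\theta_k/\theta_j$. By the choice of $q$ we have
$\lambda_{p'}=(\theta_k/\theta_j)_{p'}$, while $\lambda_p\equiv1$. The space on which
$E$ acts has dimension $L(x^q)_{k,j}$. Summing the eigenvalues gives
\[
  \Tt_{p'}^{-1}\,D(x)\,\Tt_{p'}\;\equiv\;T_{p'}\,L(x^q)\,T_{p'}^{-1}.
\]
Since $T_{p'}$ commutes with $D(x)$, this means that
$S_{p'}^{-1}D(x)S_{p'}\equiv L(x^q)$. By \eqref{verl} and Lemma 1 the left hand side
equals $S_pL(x)S_p^{-1}$. Now use \eqref{xq}.
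\end{prf}

\subsubsection*{$S_{p'}$ is integral}

\begin{stat}{Lemma 5}
The function $i\mapsto\theta_{i,p'}$ is constant on each $p$-block. The matrices
$S_{p'}^{\pm1}$ are integral, and the entries of $S_p^{\pm1}$ lie in $R_p$.
\end{stat}

\begin{prf}
Let $e$ be the sum of those $e_i$ for which $\theta_{i,p'}$ has a given value. Then
$L(e)$ is a polynomial in $\Tt_{p'}$, so it commutes with $S_p$ by Lemma 1.

Suppose that $e\notin\FO$. Let $c^{-1}$ be a coefficient of $e$ of smallest
valuation. Then $c\in\mm$, and $a:=c\,e$ lies in $\FO$ and has a coefficient equal to
$1$. Every character value of $a$ is $0$ or $c$. Lemma 4 therefore gives
\[
  L(a)=S_p\,L(a)\,S_p^{-1}\equiv0\,.
\]
Hence $a=L(a)\,x_0\equiv0$, a contradiction. Thus $e\in\FO$.

If $i$ and $j$ lie in the same block, it follows that $\chi_i(e)\equiv\chi_j(e)$. As
both numbers are $0$ or $1$, they are equal. This proves the first claim. It also
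follows that $\vt_{p'}\in\FO$. So all powers of $\Tt_{p'}$ are integral, and then so
are $S_{p'}^{\pm1}$.

Finally let $\ell\ne p$ be a prime. The matrix $\Tt_p$ is a power of $\Tt_{\ell'}$.
By what we have just shown, applied to $\ell$, the matrices $S_p^{\pm1}$ are integral
for every valuation above $\ell$. Their entries lie in $\QQ(\mu_{p^\infty})$ by
Lemma 1, and hence in $R_p$.
\end{prf}

Lemmas 1 and 5 prove parts (i) and (iii) of Theorem B.

\subsubsection*{$S_p$ is block diagonal}

\begin{stat}{Lemma 6}
If $i$ and $j$ lie in different $p$-blocks, then $(S_p)_{i,j}=0$.
\end{stat}

\begin{prf}
Let $B$ be a block, let $P:=D(e_B)$ be the coordinate projection onto $B$, and put
$P':=S_p^{-1}PS_p$. We have to show that $P'=P$. By \eqref{verl} and Lemma 1,
\[
  P=S_{p'}\,\big(S_pL(e_B)S_p^{-1}\big)\,S_{p'}^{-1}\qquad\text{and}\qquad
  P'=S_{p'}\,L(e_B)\,S_{p'}^{-1}.
\]
By Lemmas 2 and 4 we have $S_pL(e_B)S_p^{-1}\equiv L(e_B)$. As $S_{p'}^{\pm1}$ are
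integral, $P'$ is integral and $P'\equiv P$.

By Lemma 5 the entries of $P'$ lie in $R_p$. Since $\QQ(\mu_{p^\infty})$ has only
one valuation above $p$, they are algebraic integers. Now $P'$ and all its Galois
conjugates are orthogonal projections. Thus a diagonal entry $P'_{i,i}$ is an
algebraic integer whose conjugates all lie in $[0,1]$, and so it is $0$ or $1$. From
$P'_{i,i}=\sum_j|P'_{i,j}|^2$ we conclude that $P'$ is diagonal. Together with
$P'\equiv P$ this gives $P'=P$.
\end{prf}

\subsubsection*{The size of a block}

\begin{stat}{Lemma 7}
Let $i,k$ lie in a block $B$. Then $v((S_p)_{k,i})\ge-\delta_i/2$, with equality iff
$\delta_k=\delta_B$.
\end{stat}

\begin{prf}
The $i$-th column of $S$ is $S_{0,i}\,c_i$, with $c_i:=\sum_j\chi_i(x_j)\,x_j$. The
vectors $c_i$, $i\in B$, are integral and congruent to each other. They are nonzero
modulo $\mm$, because $\chi_i(x_0)=1$. By Lemma 5 the vectors $w_i:=S_{p'}^{-1}c_i$
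are integral as well, and they have a common nonzero reduction $w$ modulo $\mm$.

The $i$-th column of $S_p$ is $S_{0,i}\,w_i$. Since $\tau^+/\tau^-$ is a root of
unity, $v(S_{0,i})=-\delta_i/2$. This proves the inequality. It also shows that
equality holds iff the $k$-th coordinate of $w$ is nonzero. Let $J$ be the set of all
such $k$. It does not depend on $i$, it is nonempty, and $J\subseteq B$ by Lemma 6.

Take any $k\in J$ and any $j\in B$ with $\delta_j=\delta_B$. As $S_p$ is symmetric,
\[
  -\delta_B/2=v((S_p)_{k,j})=v((S_p)_{j,k})\ge-\delta_k/2\ge-\delta_B/2\,.
\]
So equality holds throughout, which means that $\delta_k=\delta_B$ and $j\in J$.
\end{prf}

\begin{prf}[End of the proof of Theorem B]
Choose $k\in B$ with $\delta_k=\delta_B$. By Lemma 7, $(S_p)_{k,i}\ne0$ for all
$i\in B$. Together with Lemma 6 this proves (ii).

The numbers $m_i:=|(S_p)_{k,i}|^2$, $i\in B$, are totally positive elements of $R_p$
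with $v(m_i)=-\delta_i$ and $\sum_im_i=1$. They lie in a subfield of
$\QQ(\mu_{p^\infty})$ of some finite degree $n$. The norm of $m_i$ from this field is
a positive element of $\ZZ[1/p]$ of valuation $-n\delta_i$, so it is at least
$p^{-n\delta_i}$. By the inequality of arithmetic and geometric means, the average of
the conjugates of $m_i$ is at least $p^{-\delta_i}$. Averaging $\sum_im_i=1$ over the
Galois group we obtain
\begin{equation}\label{kraft}
  \sum_{i\in B}p^{-\delta_i}\le1\,,\qquad\text{and in particular}\qquad
  |B|\le p^{\,\delta_B}.
\end{equation}
The first inequality is (iv).
\end{prf}

For a pointed modular category, equality holds in (iv). By (ii) and Lemma 7, blocks
and defects depend only on $p$, and not on the choice of $v$.

\subsubsection*{Frobenius' theorem}

\begin{prf}[Proof of Theorem F]
Let $\C$ be the Drinfeld center of $\A$. It is modular, with $\Dim=(\dim\A)^2$
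\cite{Mu1}. By \cite{NS1}, the order of its $T$-matrix is $N$, and for simple $X$
\[
  \nu_n(X)=\frac1{\dim\A}\sum_{i\in I}\theta_i^{\,n}\,d_i\,\dim_\CC\Hom_\A(U_i,X)\,.
\]
Multiplying by $\dim(X)$ and summing over $X$ gives
$\nu_n(\A)=\dim\A\cdot\langle\vt^n\rangle$.

If $N_p$ divides $n$, then $\vt^n=\vt_{p'}^{\,n}$. This lies in $\FO$ by Lemmas 2
and 5, which proves (i).

In case (ii) we have $\vt^n=\vt_p^{\,n}$. Lemma 7 gives
$v(\langle\vt_p\rangle)=v((S_p)_{0,0})=-v(\dim\A)$. Let $\sigma\in\Gamma_p$ be
inverse to the automorphism that raises the roots of unity of $p$-power order to the
$n$-th power. By (G) we have $\sigma(t_{i,p})=t_{\hat\sigma i,p}^{\,n}$, and therefore
\[
  \sigma\big(\gamma_p\langle\vt_p\rangle\big)=\sigma\Big(\sum_it_{i,p}/f_i\Big)
  =\sum_it_{\hat\sigma i,p}^{\,n}/f_{\hat\sigma i}=\gamma_p^{\,n}\,\langle\vt_p^{\,n}\rangle\,.
\]
Hence $v(\langle\vt^n\rangle)=-v(\dim\A)$, which proves (ii).
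\end{prf}

There is also a version for the twists themselves, with no condition relating $n$ to
$N$.

\begin{stat}{Corollary 1}
Let $\C$ be a modular tensor category in which all $d_i$ are integers, and let $n$ be
odd. Then $\gcd(n,\Dim)$ divides $\sum_{i:\ \theta_i^n=1}d_i^2$.
\end{stat}

\begin{prf}
Let $p^a$ be a prime power dividing $n$ and $\Dim$, and let $J$ be the set of $i$
with $\theta_{i,p'}^{\,n}=1$. By Theorem B(iii), $J$ is a union of blocks. By Lemma 2
the number $\sum_{i\in J}d_i^2/\Dim=\langle\sum_{i\in J}e_i\rangle$ lies in $\Os$.
Thus $p^a$ divides $\sum_{i\in J}d_i^2$. It remains to show that $p^a$ divides the
contribution of the $i\in J$ with $\theta_i^n\ne1$.

Since $\chi_0$ is rational, $\hat\sigma0=0$ for all $\sigma$. Then (G) gives
$\theta_{\hat\sigma i}=\sigma^2(\theta_i)$ and $d_{\hat\sigma i}^2=d_i^2$. So the
labels in question form a union of $\Gamma_p$-orbits, on each of which $d_i^2$ is
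constant. For such a label, $\theta_{i,p}$ has order $p^b$ with $b>a$. The size of
its orbit is a multiple of $p^{b-1}(p-1)/2$, the number of squares in
$(\ZZ/p^b)^\times$, and hence a multiple of $p^a$.
\end{prf}

\subsubsection*{Blocks of bounded defect}

\begin{stat}{Theorem D}
Fix $p$, $v$ and a number $\delta$. Let $B$ range over the $p$-blocks of defect at
most $\delta$ of all modular tensor categories. Up to scalar factors and relabeling,
only finitely many pairs of matrices $(S_p|_B,\,T|_B)$ occur. Up to isomorphism, only
finitely many $\Os$-algebras $e_B\FO$ occur.
\end{stat}

\begin{prf}
By \eqref{kraft}, $|B|\le p^\delta$. By Theorem B(iii), $T|_B$ is a scalar multiple
of $T_p|_B$. The matrices $\gamma_pT_p$ and $\gamma_p^3S_p$ lie in the image of
$\rho$ and have entries in $R_p$. For $\sigma\in\Gamma_p$ the permutation $\hat\sigma$
preserves $B$. So by (G), $\sigma^2$ permutes, up to sign, the entries of the
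restriction of either matrix to $B$. The squares have index at most $4$ in
$\Gamma_p$. Hence these entries have degree at most $8|B|^2$ over $\QQ$.

By Lemma 7 the entries become algebraic integers when multiplied by
$p^{\lceil\delta/2\rceil}$. By unitarity all their conjugates have absolute value at
most $1$. Only finitely many algebraic numbers satisfy these three conditions. This
proves the first claim.

An element $a\in e_B\Fs$ lies in $\FO$ iff $L(a)$ is integral. By Lemma 5 this holds
iff $S_{p'}L(a)S_{p'}^{-1}=S_p^{-1}D(a)S_p$ is integral. Thus $a\mapsto D(a)|_B$ is an
isomorphism
\begin{equation}\label{order}
  e_B\FO\;\cong\;\big\{\,y\text{ a diagonal }B{\times}B\text{-matrix}\;\big|\;
  (S_p|_B)^{-1}\,y\;S_p|_B\text{ is integral}\,\big\}\,,
\end{equation}
and the second claim follows from the first.
\end{prf}

\subsubsection*{Blocks of small defect}

The following is the analogue of the Brauer--Nesbitt theorem on characters of defect
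zero.

\begin{stat}{Corollary 2}
If $\delta_i=0$, then $\{i\}$ is a block, and $s_{i,j}=0$ whenever $p$ divides the
order of $\theta_j$. The global dimension and the Frobenius--Perron dimension of $\C$
have the same prime ideal divisors.
\end{stat}

\begin{prf}
By \eqref{kraft}, $\{i\}$ is a block. By Lemma 6, $x_i$ is then an eigenvector of
$\Tt_p=T_p^{-1}S_pT_p^{-1}$, say $\vt_p\,x_i=\lambda\,x_i$. Applying $\chi_j$ gives
$(\theta_{j,p}-\lambda)\,s_{i,j}=0$, and the case $j=0$ shows that $\lambda=1$.

Let $\chi_m$ be the Frobenius--Perron character, so that $f_m$ is the
Frobenius--Perron dimension of $\C$. We have $0\le\delta_m\le\delta_0$. No $s_{m,j}$
vanishes. So if $\delta_m=0$, then $T_p=1$ and $S_p=1$, and Lemma 7 gives
$\delta_0=0$.
\end{prf}

If the principal block has small positive defect, it splits off from the category.
For a prime $p\ge5$, let $\C_p$ be the modular category of integer spin
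representations of $\mathfrak{sl}(2)$ at level $p-2$. Its global dimension is
$p/(4\sin^2(\pi/p))$, which has valuation $(p-3)/(p-1)$.

\begin{stat}{Theorem S}
Let $\C$ be a modular tensor category.\\
{\rm(i)} If $p$ is odd and $0<v(\Dim)<1$, then $p\ge5$ and
$\C\simeq\CD\boxtimes\CD'$, where $\CD$ is a Galois conjugate of $\C_p$.\\
{\rm(ii)} If $p=2$ and $0<v(\Dim)<2$, then $\C\simeq\CD\boxtimes\CD'$, where $\CD$ is
pointed of dimension $2$.\\
In both cases $\CD'$ is modular, and its global dimension is prime to $p$.
\end{stat}

\noindent
For instance, if $\Dim$ is divisible by $\sqrt5$ but not by $5$, then $\C$ has a
Fibonacci or Yang--Lee factor.

\medskip

\begin{prf}
Let $B$ be the principal block, $\delta:=v(\Dim)$, and $u_i:=(S_p)_{i,0}$. By Lemmas
6 and 7, $u_i\ne0$ iff $i\in B$. We have $Sx_0=S_{p'}S_px_0$, and $S_{p'}$ is unitary
and commutes with $T_p$. So for each root of unity $\zeta$,
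\begin{equation}\label{mu}
  \mu(\zeta):=\sum_{i\in I:\ t_{i,p}=\zeta}1/f_i\;=\sum_{i\in B:\ t_{i,p}=\zeta}|u_i|^2 .
\end{equation}
In particular, every value that $\theta_{i,p}$ takes on $I$ is taken on $B$. As
$\delta>0$, Lemma 7 shows that $S_p\ne1$. Hence there are at least two such values,
so that $|B|\ge2$ and $\mu(\zeta)<1$. Let $o\le|B|$ be the size of the
$\Gamma_p$-orbit of $0$. The product of the $f_i$ over this orbit is fixed by
$\Gamma_p$, and so its valuation $o\,\delta$ is an integer.

\smallskip\noindent
{\em The numbers $\theta_{i,p}$, $i\in B$, are distinct.}\ Let $p=2$. Then $|B|\le3$
by \eqref{kraft}, and $o$ is a power of $2$. Hence $\delta\le3/2$, and \eqref{kraft}
gives $|B|=2$. The claim follows in this case.

Let $p$ be odd. Then $o\le|B|\le p-1$, so that $\delta\le1-1/(p-1)$. Since
$p^{1/(p-1)}>1+(\log p)/(p-1)>p/(p-1)$, we get $|B|\le p^\delta<p-1$. The number
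$\mu(1)$ is rational, by (G) and the first expression in \eqref{mu}. By the second
expression it lies in $R_p$ and has valuation at least $-\delta>-1$. So it is an
integer, and thus $\mu(1)=0$. This means that $t_{i,p}\ne1$ for all $i$. By (G), the
number of values of $t_{i,p}$ on a $\Gamma_p$-orbit is then a multiple of $(p-1)/2$,
and it divides the size of the orbit. Hence $B$ is a single orbit of size $(p-1)/2$,
on which $t_{i,p}$ takes distinct values. From $|B|\ge2$ we also get $p\ge5$.

\smallskip\noindent
{\em The block $B$ spans a modular subcategory.}\ Let $V\subseteq\Fs$ be the span of
the $x_i$ with $i\in B$. By Lemma 6 it contains all $\vt_p^{\,n}=\Tt_p^{\,n}x_0$. The
dimension of the algebra $\CC[\vt_p]$ is the number of values of $\theta_{i,p}$, which
is $|B|$. Hence $V=\CC[\vt_p]$ is a subalgebra, and $B$ labels the simple objects of a
fusion subcategory $\CD$.

The submatrix $S_{p'}|_B$ commutes with $T_p|_B$, so it is diagonal. By Lemma 6 it
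also commutes with $S_p|_B$, and all $u_i$ with $i\in B$ are nonzero, so it is a
scalar. Thus $S|_B$ is a multiple of the unitary matrix $S_p|_B$, and a nonzero one
because $S_{0,0}\ne0$. Therefore $\CD$ is modular, and its global dimension is
$\sum_{i\in B}|u_i/u_0|^2=|u_0|^{-2}$. This algebraic integer has valuation $\delta$
above $p$, and it is a unit at all other primes. By \cite[Thm.\,4.2]{Mu2},
$\C\simeq\CD\boxtimes\CD'$ with $\CD'$ modular. The global dimension of $\CD'$ is then
prime to $p$.

\smallskip\noindent
{\em Identification of $\CD$.}\ A fusion category with two simple objects is pointed
or has Fibonacci fusion rules \cite{Os2}, and in the latter case its dimension is
prime to $2$. This proves (ii). For odd $p$, the Galois group permutes the simple
objects of $\CD$ transitively. By \cite{NWZ}, a modular category with this property is
a Deligne product of Galois conjugates of categories $\C_\ell$ for distinct primes
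$\ell\ge5$. As the dimension of $\CD$ is a unit away from $p$, only $\ell=p$ occurs.
\end{prf}

\section{Finite groups and conformal field theory}

This section relates the results to their two sources. It is not needed for the
proofs above.

\subsubsection*{Finite groups}

Let $\C$ be the representation category of the Drinfeld double of a finite group $G$.
Its simple objects are pairs $(g,\pi)$, with $g\in G$ taken up to conjugacy and $\pi$
an irreducible character of the centralizer of $g$. For $\psi\in\mathrm{Irr}(G)$, the
character $\chi_{(1,\psi)}$ sends $(g,\pi)$ to $\pi(1)\,|g^G|\,\psi(g)/\psi(1)$. Hence
$(1,\psi)$ and $(1,\psi')$ lie in the same block of $\C$ iff $\psi$ and $\psi'$ lie in
the same block of $G$. Moreover
\[
  (S_p)_{(1,\psi),(1,\psi')}=\frac1{|G|}\sum_{g\ p\text{-regular}}
  \overline{\psi(g)}\,\psi'(g)\,.
\]
For these labels, Theorem B(ii) and Lemma 7 correspond to the theorems of Brauer and
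Osima on the inner product over the $p$-regular elements \cite[Ch.\,3]{Na}, and
\eqref{kraft} is a form of the Brauer--Feit bound \cite{BF}. The classical proofs use
subgroups of $G$, or modules in characteristic $p$. In our argument the congruence
\eqref{frob} takes their place.

\subsubsection*{Conformal field theory}

In a rational conformal field theory one has $\theta_i=\exp(2\pi\mathrm i\,h_i)$, with
$h_i$ the conformal weight. Theorem B(iii) says that $h_i-h_j\in\ZZ[1/p]$ whenever $i$
and $j$ define the same character of the fusion rules modulo $p$.

Now let $\CM$ be a nondegenerate indecomposable semisimple module category over $\C$,
as in \cite{FRS2}. Let $\C^*_\CM$ be its category of module endofunctors,
$\alpha^\pm$ the two induction functors, and $z$ the associated torus partition
function. The matrix $z$ commutes with $S$ and $T$ \cite[Thm.\,5.1]{FRS1}. By Theorem
B, a matrix commuting with $T$ commutes with $S$ iff
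\[
  S_p|_B\cdot z|_{B\times B'}=z|_{B\times B'}\cdot S_p|_{B'}
\]
for all primes $p$ and all pairs $B,B'$ of $p$-blocks. So modular invariance breaks up
into local linear systems. By Theorem D, those at $p$ come from a finite list that
depends only on $v(\Dim)$.

Finally, Theorem O of \cite{FRS2} identifies $K_0(\C^*_\CM)\otimes_\ZZ\CC$ with
$\bigoplus_{i,j}\mathrm{Mat}_{z_{i,j}}$. Under the isomorphism constructed there, the
classes $\alpha^\pm(a)$ with $a\in\Fs$ act on the summand $(i,j)$ by scalars. Up to
orientation conventions, these are $\chi_i(a)$ for one sign and $\chi_j(a)$ for the
other. The products $\alpha^+(e_B)\,\alpha^-(e_{B'})$ therefore split
$K_0(\C^*_\CM)\otimes_\ZZ\Os$ into a direct sum of orders, one in each of the algebras
\[
  \bigoplus_{(i,j)\in B\times B'}\mathrm{Mat}_{z_{i,j}}\,.
\]
By Theorem B(ii) this decomposition can be read off from $S_p$ and $z$. By Theorem
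B(iv), a $p$-block of the fusion algebra of topological defect lines contains at most
$p^{\,2v(\Dim)}$ irreducible representations, however large the rank of $\C$ may be.

\begin{thebibliography}{NRWW}
\small

\bibitem[Ba]{Ba} P.\ Bantay, {\em The kernel of the modular representation and the
Galois action in RCFT}, Commun.\ Math.\ Phys.\ 233 (2003), 423--438.

\bibitem[BF]{BF} R.\ Brauer and W.\ Feit, {\em On the number of irreducible characters
of finite groups in a given block}, Proc.\ Natl.\ Acad.\ Sci.\ USA 45 (1959), 361--365.

\bibitem[BK]{BK} B.\ Bakalov and A.\ Kirillov, {\sl Lectures on Tensor Categories and
Modular Functors\/} (American Mathematical Society, Providence 2001).

\bibitem[BNRW]{BNRW} P.\ Bruillard, S.-H.\ Ng, E.C.\ Rowell and Z.\ Wang,
{\em Rank-finiteness for modular categories}, J.\ Amer.\ Math.\ Soc.\ 29 (2016),
857--881.

\bibitem[Bu]{Bu} S.\ Burciu, {\em Frobenius--Perron dimensions of conjugacy classes
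and an Ito--Michler-type result in modular fusion categories}, preprint
{\tt arXiv:2410.05709}.

\bibitem[CG]{CG} A.\ Coste and T.\ Gannon, {\em Remarks on Galois symmetry in rational
conformal field theories}, Phys.\ Lett.\ B 323 (1994), 316--321.

\bibitem[DLN]{DLN} C.\ Dong, X.\ Lin and S.-H.\ Ng, {\em Congruence property in
conformal field theory}, Algebra Number Theory 9 (2015), 2121--2166
{\tt [arXiv:1201.6644]}.

\bibitem[EG]{EG} P.\ Etingof and S.\ Gelaki, {\em Reductions of tensor categories
modulo primes}, {\tt arXiv:1102.2517}.

\bibitem[Eh]{Eh} W.\ Eholzer, {\em On the classification of modular fusion algebras},
Commun.\ Math.\ Phys.\ 172 (1995), 623--659.

\bibitem[ENO]{ENO} P.\ Etingof, D.\ Nikshych and V.\ Ostrik, {\em On fusion
categories}, Ann.\ Math.\ 162 (2005), 581--642.

\bibitem[FRS1]{FRS1} J.\ Fuchs, I.\ Runkel and C.\ Schweigert, {\em TFT construction
of RCFT correlators I: Partition functions}, Nucl.\ Phys.\ B 646 (2002), 353--497.

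\bibitem[FRS2]{FRS2} J.\ Fuchs, I.\ Runkel and C.\ Schweigert, {\em The fusion algebra
of bimodule categories}, Appl.\ Categ.\ Structures 16 (2008), 123--140
{\tt [math.CT/0701223]}.

\bibitem[KSZ]{KSZ} Y.\ Kashina, Y.\ Sommerh\"auser and Y.\ Zhu, {\em On higher
Frobenius--Schur indicators}, Mem.\ Amer.\ Math.\ Soc.\ 181 (2006), no.\ 855.

\bibitem[M\"u1]{Mu1} M.\ M\"uger, {\em From subfactors to categories and topology II},
J.\ Pure Appl.\ Alg.\ 180 (2003), 159--219.

\bibitem[M\"u2]{Mu2} M.\ M\"uger, {\em On the structure of modular categories},
Proc.\ London Math.\ Soc.\ 87 (2003), 291--308.

\bibitem[Na]{Na} G.\ Navarro, {\sl Characters and Blocks of Finite Groups\/}
(Cambridge University Press, Cambridge 1998).

\bibitem[NRWW]{NRWW} S.-H.\ Ng, E.C.\ Rowell, Z.\ Wang and X.-G.\ Wen,
{\em Reconstruction of modular data from $\mathrm{SL}_2(\ZZ)$ representations},
Commun.\ Math.\ Phys.\ 402 (2023), 2465--2545.

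\bibitem[NS1]{NS1} S.-H.\ Ng and P.\ Schauenburg, {\em Frobenius--Schur indicators and
exponents of spherical categories}, Adv.\ Math.\ 211 (2007), 34--71.

\bibitem[NS2]{NS2} S.-H.\ Ng and P.\ Schauenburg, {\em Congruence subgroups and
generalized Frobenius--Schur indicators}, Commun.\ Math.\ Phys.\ 300 (2010), 1--46
{\tt [arXiv:0806.2493]}.

\bibitem[NWZ]{NWZ} S.-H.\ Ng, Y.\ Wang and Q.\ Zhang, {\em Modular categories with
transitive Galois actions}, Commun.\ Math.\ Phys.\ 390 (2022), 1271--1310.

\bibitem[Os1]{Os1} V.\ Ostrik, {\em Module categories, weak Hopf algebras and modular
invariants}, Transform.\ Groups 8 (2003), 177--206.

\bibitem[Os2]{Os2} V.\ Ostrik, {\em Fusion categories of rank 2}, Math.\ Res.\ Lett.\
10 (2003), 177--183.

\bibitem[Sh]{Sh} K.\ Shimizu, {\em Some computations of Frobenius--Schur indicators of
the regular representations of Hopf algebras}, Algebr.\ Represent.\ Theory 15 (2012),
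325--357 {\tt [arXiv:1002.4086]}.

\bibitem[SZ]{SZ} Y.\ Sommerh\"auser and Y.\ Zhu, {\em Hopf algebras and congruence
subgroups}, Mem.\ Amer.\ Math.\ Soc.\ 219 (2012), no.\ 1028.

\end{thebibliography}

\end{document}
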